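\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}
\newtheorem{Assumption}{A}

\begin{document}

\title{Regularity for a degenerate free transmission problem by direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the optimal $C^{1,\alpha}$ estimate of Huaroto, Pimentel, Rampasso and \'{S}wi\k{e}ch for the viscosity inequalities associated with a degenerate free transmission problem. A sup-convolution over a small ball removes the degeneracy. An explicit barrier then bounds the distance from the solution to its $F$-harmonic replacement. The argument needs neither a preliminary H\"older estimate nor compactness, and it quotes only classical facts about uniformly elliptic equations.
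\end{abstract}

\section{Introduction}\label{sec_intro}

We consider functions $u\in C(B_1)$ that satisfy, in the viscosity sense,
\begin{equation}\label{eq_main}
\begin{split}
\min\left\{|Du|^{\theta_2}F(D^2u),\,F(D^2u)\right\}&\leq C_0\hspace{.31in}\mbox{in}\hspace{.1in}B_1,\\
\max\left\{|Du|^{\theta_2}F(D^2u),\,F(D^2u)\right\}&\geq -C_0\hspace{.2in}\mbox{in}\hspace{.1in}B_1.
\end{split}
\end{equation}
Here $B_1$ is the unit ball of $\mathbb{R}^d$, $F$ is a uniformly elliptic operator on the space $S(d)$ of symmetric matrices, $\theta_2>0$ and $C_0\geq0$. Our aim is a simple proof of the sharp interior H\"older estimate for $Du$.

The inequalities \eqref{eq_main} come from the free transmission problem
\begin{equation}\label{eq_ftp}
|Du|^{\theta_1}F(D^2u)=f\quad\mbox{in }\{u>0\},\qquad |Du|^{\theta_2}F(D^2u)=f\quad\mbox{in }\{u<0\},
\end{equation}
where $0<\theta_1<\theta_2$. In \cite{HPRS}, Huaroto, Pimentel, Rampasso and \'{S}wi\k{e}ch construct a solution to the Dirichlet problem for \eqref{eq_ftp} that satisfies \eqref{eq_main} with $C_0=\|f\|_{L^\infty}$. Their main theorem, which is our subject, is a $C^{1,\alpha}$ estimate for every function satisfying \eqref{eq_main}. For other degeneracy laws, see \cite{DeFilippis,Jesus,PS}.

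The method of \cite{HPRS} goes back to Imbert and Silvestre \cite{IS13}, who prove $C^{1,\alpha}$-regularity for $|Du|^\theta F(D^2u)=f$. The optimal exponent for that equation is due to Ara\'ujo, Ricarte and Teixeira \cite{ART}. The main task is to approximate $u$ by a solution to a homogeneous uniformly elliptic equation, knowing only that $u$ is close to a plane whose slope $q$ is arbitrary. In \cite{IS13,HPRS} this takes four ingredients:
\begin{enumerate}
\item a Lipschitz estimate for large $|q|$, by the Ishii--Lions method \cite{IL};
\item a H\"older estimate for bounded $|q|$, from a Krylov--Safonov theory for equations that hold only where the gradient is large \cite{Imbert,IS16};
\item a compactness argument, with separate cases for bounded and unbounded sequences of slopes;
\item the cutting lemma \cite[Lemma 6]{IS13}, which removes the degenerate factor from the limit equation.
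\end{enumerate}

The most recent proofs known to us keep this structure. In \cite{Huo} the author applies it to free transmission problems with Hamiltonian terms. In \cite{WYZ} the authors treat unbounded sources. They replace the first two ingredients with a weak Harnack inequality that is uniform in $q$, and retain the last two.

The proof below uses none of the four. We solve $F(D^2h)=0$ in a ball with $h=u$ on the boundary, and estimate $u-h$ by the comparison principle. Two observations make this possible. First, if $u$ is a subsolution only where $|Du|\geq\kappa\delta$, then
\[
u^*(y):=\max_{|z|\leq\delta}\left\{u(y+z)-\frac{\kappa}{2}|z|^2\right\}
\]
is a subsolution everywhere, up to an error of order $\kappa$. Second, we use $u^*$ only near a point where $h+\varepsilon\sqrt{1-|x|^2}$, plus a constant, touches $u$ from above. There the effect of the convolution is controlled by the interior gradient bound for $h$, so no modulus of continuity for $u$ is needed. The slope $q$ only produces a translation and an additive constant, and its size plays no role.

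In the statement, $\alpha_0$ is the exponent of the interior gradient estimate for $F(D^2h)=0$; see Proposition \ref{prop_alpha0}.

\begin{teo}[{H\"older-regularity of the gradient; \cite[Theorem 2]{HPRS}}]\label{teo_main}
Let Assumptions A\ref{a_F} and A\ref{a_theta} below hold, and let $u\in C(B_1)$ satisfy \eqref{eq_main} in the viscosity sense. If
\begin{equation}\label{eq_alpha}
0<\alpha<\alpha_0\qquad\mbox{and}\qquad\alpha\leq\frac{1}{1+\theta_2},
\end{equation}
then $u\in C^{1,\alpha}_{\rm loc}(B_1)$. Moreover, for each $\tau\in(0,1)$,
\begin{equation}\label{eq_estimate}
\|u\|_{C^{1,\alpha}(B_\tau)}\leq C\left(\|u\|_{L^\infty(B_1)}+\max\Big\{C_0,\,C_0^{\frac{1}{1+\theta_2}}\Big\}\right),
\end{equation}
with $C=C(d,\lambda,\Lambda,\alpha,\tau)$.
\end{teo}

\begin{Remark}\normalfont
The proof works with any $\alpha_0\in(0,1]$ and $C_*$ for which \eqref{eq_alpha0} below holds for the given operator $F$; the constant $C$ then depends on these two numbers as well. If $F$ is convex or concave, the Evans--Krylov theorem \cite[Chapter 6]{CC} allows $\alpha_0=1$, and we reach the optimal exponent $\alpha=1/(1+\theta_2)$, as in \cite{HPRS}.
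\end{Remark}

Several of our tools are borrowed. Sup-convolutions and their use with viscosity subsolutions go back to \cite{LL,JLS}. Maxima over small balls underlie the comparison proof of Armstrong and Smart for infinity harmonic functions \cite{AS}. The closest precedent we know for Lemma \ref{lem_conv} is the work of Julin and Juutinen on the $p$-Laplacian \cite{JJ}, where the kernel of an inf-convolution is chosen to control the Hessian at critical points. The final iteration is that of Caffarelli \cite{Caffarelli}, with the scaling used in \cite{IS13,ART,HPRS}. Our contribution is the direct approximation argument of Section \ref{sec_approx}.

Section \ref{sec_prelim} lists the assumptions, the classical results we quote, and the scaling of \eqref{eq_main}. Section \ref{sec_approx} compares $u$ with its $F$-harmonic replacement. In Section \ref{sec_reg} we iterate this comparison and prove Theorem \ref{teo_main}.

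\section{Preliminaries}\label{sec_prelim}

We write $B_r(x)$ for the open ball of radius $r$ centered at $x$, and $B_r:=B_r(0)$. The space $S(d)$ carries the operator norm.

\subsection{Main assumptions}

The hypotheses and the sign convention are those of \cite{HPRS}; the model operator is $F(D^2u)=-\Delta u$.

\begin{Assumption}[Uniform ellipticity]\label{a_F}
We have $F(0)=0$, and there are constants $0<\lambda\leq\Lambda$ such that, for $M,N\in S(d)$ with $N\geq0$,
\[
\lambda\|N\|\leq F(M)-F(M+N)\leq\Lambda\|N\|.
\]
\end{Assumption}

\begin{Assumption}[Degeneracy rate]\label{a_theta}
The exponent $\theta_2$ is a positive constant.
\end{Assumption}

The smaller rate $\theta_1$ does not appear in \eqref{eq_main} and is not used.

\subsection{Preliminary notions and results}

\begin{Definition}[Viscosity inequalities]\label{def_visc}
Let $u$ be continuous in an open set $U$. We write $G(Du,D^2u)\leq c$ in $U$ if $G(D\varphi(x),D^2\varphi(x))\leq c$ whenever $\varphi\in C^2$ and $u-\varphi$ has a local maximum at $x\in U$. The reverse inequality is defined with local minima, and $|G|\leq c$ stands for the pair $G\leq c$, $G\geq-c$. An inequality holds \emph{where $|Du|\geq t$} if it is required only of test functions with $|D\varphi(x)|\geq t$.
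\end{Definition}

The next two propositions are the only results we use without proof. Both concern uniformly elliptic equations.

\begin{Proposition}[Comparison and solvability]\label{prop_comparison}
Let $F$ satisfy A\ref{a_F} and let $B$ be a ball.
\begin{enumerate}
\item[(i)] If $v,w\in C(\overline B)$ satisfy $F(D^2v)\leq c$ and $F(D^2w)\geq c$ in $B$ for some constant $c$, then $\max_{\overline B}(v-w)=\max_{\partial B}(v-w)$.
\item[(ii)] For each $u\in C(\overline B)$ there is $h\in C(\overline B)$ with $F(D^2h)=0$ in $B$ and $h=u$ on $\partial B$. We call $h$ the \emph{$F$-harmonic replacement} of $u$.
\end{enumerate}
\end{Proposition}

For (i), see \cite[Theorem 5.3 and Corollary 3.7]{CC}; one reduces to $c=0$ by subtracting $a|x|^2/2$ from both functions, where $F(aI)=c$. Part (ii) is Perron's method \cite[Theorem 4.1]{CIL}, for which affine functions serve as barriers in a ball; see also \cite{CKLS}. The following is \cite[Corollary 5.7]{CC}.

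\begin{Proposition}[Interior estimate]\label{prop_alpha0}
Let $F$ satisfy A\ref{a_F}. There are $\alpha_0\in(0,1]$ and $C_*\geq1$, depending only on $d,\lambda,\Lambda$, such that every bounded solution to $F(D^2h)=0$ in $B_1$ belongs to $C^{1,\alpha_0}_{\rm loc}(B_1)$ and satisfies
\begin{equation}\label{eq_alpha0}
\|h\|_{C^{1,\alpha_0}(B_{1/2})}\leq C_*\|h\|_{L^\infty(B_1)}.
\end{equation}
\end{Proposition}

For $x\in B_1$ and $s=1-|x|$, the function $s^{-2}h(x+s\,\cdot)$ solves the same equation in $B_1$. Hence \eqref{eq_alpha0} gives
\begin{equation}\label{eq_grad}
|Dh(x)|\leq\frac{C_*}{1-|x|}\,\|h\|_{L^\infty(B_1)}.
\end{equation}

\subsection{Scaling properties}\label{subsec_scaling}

For $s\neq0$, set $F_s(M):=s^{-1}F(sM)$. This operator satisfies A\ref{a_F} with the same constants. It also satisfies \eqref{eq_alpha0} with the same $\alpha_0$ and $C_*$, because $F_s(D^2h)=0$ if and only if $F(D^2(sh))=0$.

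Let $u$ satisfy \eqref{eq_main}. By Definition \ref{def_visc}, for every $t>0$,
\begin{equation}\label{eq_threshold}
|F(D^2u)|\leq C_0\max\{1,t^{-\theta_2}\}\qquad\mbox{where }|Du|\geq t.
\end{equation}
Let $\alpha$ satisfy \eqref{eq_alpha}, let $\overline{B_r(x_0)}\subset B_1$, and let $\gamma,A>0$ be such that
\begin{equation}\label{eq_A}
\gamma A\geq\max\Big\{C_0,\,C_0^{\frac{1}{1+\theta_2}}\Big\}.
\end{equation}
Define
\begin{equation}\label{eq_v}
v(x):=\frac{u(x_0+rx)}{Ar^{1+\alpha}}\quad\mbox{for }x\in\overline{B_1},\qquad s:=Ar^{\alpha-1}.
\end{equation}
The condition $|Dv|\geq\gamma$ corresponds to $|Du|\geq\gamma Ar^\alpha$. Using \eqref{eq_threshold} with $t=\gamma Ar^\alpha$ and dividing by $s$, we obtain
\begin{equation}\label{eq_scaled}
|F_s(D^2v)|\leq\gamma\max\left\{\frac{C_0\,r^{1-\alpha}}{\gamma A},\,\frac{C_0\,r^{1-\alpha(1+\theta_2)}}{(\gamma A)^{1+\theta_2}}\right\}\leq\gamma\qquad\mbox{where }|Dv|\geq\gamma.
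\end{equation}
The last inequality follows from \eqref{eq_alpha}, \eqref{eq_A} and $r\leq1$.

\section{Approximation by comparison}\label{sec_approx}

We first show that a truncated sup-convolution removes the restriction on the gradient.

\begin{Lemma}[Removing the degeneracy]\label{lem_conv}
Let $F$ satisfy A\ref{a_F}, and let $\kappa>0$ and $0<\delta<1$. Suppose $u\in C(B_1)$ satisfies $F(D^2u)\leq\kappa$ where $|Du|\geq\kappa\delta$. Then the continuous function
\[
u^*(y):=\max_{|z|\leq\delta}\left\{u(y+z)-\frac{\kappa}{2}|z|^2\right\}
\]
satisfies $F(D^2u^*)\leq(1+\Lambda)\kappa$ in all of $B_{1-\delta}$.
\end{Lemma}

\begin{proof}
Let $u^*-\varphi$ have a local maximum at $\bar y$, with $\varphi\in C^2$. Let $\bar z$ attain the maximum defining $u^*(\bar y)$, and put $\bar x:=\bar y+\bar z$. Then
\[
(x,y)\mapsto u(x)-\varphi(y)-\frac{\kappa}{2}|x-y|^2,
\]
restricted to $\{|x-y|\leq\delta\}$, has a local maximum at $(\bar x,\bar y)$.

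\medskip

\noindent\emph{Case 1:} $|D\varphi(\bar y)|\geq\kappa\delta$. Taking $y=x-\bar z$, we see that $u-\varphi(\cdot-\bar z)$ has a local maximum at $\bar x$. The hypothesis gives $F(D^2\varphi(\bar y))\leq\kappa$.

\medskip

\noindent\emph{Case 2:} $|D\varphi(\bar y)|<\kappa\delta$. Taking $x=\bar x$, we see that $\varphi(y)+\frac{\kappa}{2}|y-\bar x|^2$ has a local minimum at $\bar y$ relative to $\overline{B_\delta(\bar x)}$. If $\bar y$ were on the boundary of this ball, the outer normal derivative there would be at least $\kappa\delta-|D\varphi(\bar y)|>0$, which is impossible at a minimum. So $\bar y$ is an interior point, and $D^2\varphi(\bar y)\geq-\kappa I$. By A\ref{a_F}, $F(D^2\varphi(\bar y))\leq F(-\kappa I)\leq\Lambda\kappa$.
\end{proof}

The next proposition is the core of the proof. It involves the constant
\[
K:=\frac{64}{\lambda}\,(1+\Lambda+10C_*\Lambda)\geq1.
\]

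\begin{Proposition}[Quantitative approximation]\label{prop_approx}
Let $F$ satisfy A\ref{a_F}, let $0<\varepsilon\leq1$, and set $\gamma:=(\varepsilon/K)^2$. Suppose $u\in C(\overline{B_1})$ and an affine function $\ell$ satisfy, in $B_1$,
\begin{equation}\label{eq_hyp}
|u-\ell|\leq1,\qquad\mbox{and}\qquad|F(D^2u)|\leq\gamma\quad\mbox{where }|Du|\geq\gamma.
\end{equation}
Then the $F$-harmonic replacement $h$ of $u$ satisfies $|h-\ell|\leq1$ and $|u-h|\leq\varepsilon$ in $B_1$.
\end{Proposition}

\begin{proof}
The function $h-\ell$ solves $F=0$, so $|h-\ell|\leq1$ by comparison with constants. Writing $q:=D\ell$, we infer from \eqref{eq_grad} that
\begin{equation}\label{eq_Dh}
|Dh(x)-q|\leq\frac{C_*}{1-|x|}\qquad\mbox{in }B_1.
\end{equation}
Let $b(x):=\sqrt{1-|x|^2}$. It suffices to prove $u\leq h+\varepsilon b$, since the lower bound then follows by considering $-u$, $-h$, $-\ell$ and $F_{-1}$. Suppose instead that
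\[
m:=\max_{\overline{B_1}}\,(u-h-\varepsilon b)>0.
\]
The maximum is attained at an interior point $x_0$. The function $w:=h+\varepsilon b+m$ satisfies $u\leq w$ in $B_1$ and $u(x_0)=w(x_0)$.

\medskip

\noindent{\bf Step 1 - }We estimate $w$ near $x_0$. Set
\[
r:=\frac{1-|x_0|}{4},\qquad\kappa:=\frac{\varepsilon}{K}\,r^{-3/2},\qquad\delta:=\frac{\varepsilon}{K}\,r^{3/2},
\]
so that
\begin{equation}\label{eq_param}
\kappa\delta=\gamma\leq\kappa\qquad\mbox{and}\qquad\delta=\kappa r^3\leq r.
\end{equation}
From $Db=-x/b$ and $D^2b=-I/b-x\otimes x/b^3$ we get
\[
|Db|\leq b^{-1},\qquad D^2b\leq0,\qquad\|D^2b\|=b^{-3}.
\]
In $\overline{B_{3r}(x_0)}$ we have $r\leq1-|x|\leq7r$, and hence $r\leq b\leq4\sqrt r$. Therefore \eqref{eq_Dh} and A\ref{a_F} give, in this ball,
\begin{equation}\label{eq_w}
|Dw-q|\leq\frac{2C_*}{r}\qquad\mbox{and}\qquad F(D^2w)\geq\frac{\lambda\varepsilon}{64\,r^{3/2}}=\frac{\lambda K}{64}\,\kappa.
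\end{equation}
The second inequality holds in the viscosity sense, because $F(D^2h)=0$ and $w-h$ is smooth in $B_1$. The first one, together with \eqref{eq_param}, yields
\begin{equation}\label{eq_increment}
|w(y+z)-w(y)-q\cdot z|\leq2C_*\kappa r^2\qquad\mbox{for }|y-x_0|\leq2r,\ |z|\leq\delta.
\end{equation}

\medskip

\noindent{\bf Step 2 - }Let $u^*$ be as in Lemma \ref{lem_conv}. We show that $u^*-w$ almost has a maximum near $x_0$. Define
\[
\sigma:=\max_{|z|\leq\delta}\left\{q\cdot z-\frac{\kappa}{2}|z|^2\right\},
\]
let $z_0$ attain this maximum, and put $y_0:=x_0-z_0$. Since $\delta\leq r$, we have $\overline{B_r(y_0)}\subset\overline{B_{2r}(x_0)}\subset B_{1-\delta}$. From $u\leq w$ and \eqref{eq_increment},
\begin{equation}\label{eq_upper}
u^*\leq w+\sigma+2C_*\kappa r^2\qquad\mbox{in }\overline{B_r(y_0)}.
\end{equation}
From $u(y_0+z_0)=w(y_0+z_0)$ and \eqref{eq_increment},
\begin{equation}\label{eq_lower}
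u^*(y_0)\geq w(y_0+z_0)-\frac{\kappa}{2}|z_0|^2\geq w(y_0)+\sigma-2C_*\kappa r^2.
\end{equation}

\medskip

\noindent{\bf Step 3 - }Let $W(y):=w(y)+5C_*\kappa|y-y_0|^2$. By \eqref{eq_upper} and \eqref{eq_lower},
\begin{equation}\label{eq_interior}
\max_{\partial B_r(y_0)}(u^*-W)\leq\sigma-3C_*\kappa r^2<(u^*-W)(y_0).
\end{equation}
On the other hand, \eqref{eq_w}, A\ref{a_F} and the definition of $K$ give
\[
F(D^2W)\geq\left(\frac{\lambda K}{64}-10C_*\Lambda\right)\kappa=(1+\Lambda)\kappa\qquad\mbox{in }B_r(y_0).
\]
By \eqref{eq_hyp} and \eqref{eq_param}, Lemma \ref{lem_conv} applies, so $F(D^2u^*)\leq(1+\Lambda)\kappa$ in the same ball. Thus \eqref{eq_interior} contradicts Proposition \ref{prop_comparison}(i).
\end{proof}

\section{Regularity of the gradient}\label{sec_reg}

What remains is the usual iteration. Given $\alpha$ as in \eqref{eq_alpha}, fix
\[
\rho:=\min\left\{\frac12,\,(2C_*)^{-\frac{1}{\alpha_0-\alpha}}\right\},\qquad\varepsilon:=\frac{\rho^{1+\alpha}}{2},\qquad\gamma:=\left(\frac{\varepsilon}{K}\right)^2.
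\]

\begin{Proposition}[Improvement of flatness]\label{prop_flat}
Let $F$ satisfy A\ref{a_F}. Suppose $u\in C(\overline{B_1})$ and an affine function $\ell$ satisfy \eqref{eq_hyp}. Then there is an affine function $\ell'$ with
\[
\sup_{B_\rho}|u-\ell'|\leq\rho^{1+\alpha}\qquad\mbox{and}\qquad|D\ell'-D\ell|\leq C_*.
\]
\end{Proposition}

\begin{proof}
Take $h$ from Proposition \ref{prop_approx} and let $\ell'(x):=h(0)+Dh(0)\cdot x$. Applying \eqref{eq_alpha0} to $h-\ell$, we find $|D\ell'-D\ell|\leq C_*$ and $|h-\ell'|\leq C_*\rho^{1+\alpha_0}$ in $B_\rho$. Hence $|u-\ell'|\leq\varepsilon+C_*\rho^{1+\alpha_0}\leq\rho^{1+\alpha}$ in $B_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_main}]
Set $r_0:=(1-\tau)/2$, $r_k:=\rho^kr_0$ and
\[
A:=r_0^{-1-\alpha}\|u\|_{L^\infty(B_{\tau+r_0})}+\gamma^{-1}\max\Big\{C_0,\,C_0^{\frac{1}{1+\theta_2}}\Big\}.
\]
This number is finite and satisfies \eqref{eq_A}. We may assume $A>0$, since otherwise $u$ vanishes in $B_\tau$.

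\medskip

\noindent{\bf Step 1 - }Fix $x_0\in B_\tau$. We construct affine functions $\ell_k$ such that
\begin{equation}\label{eq_induction}
\sup_{B_{r_k}(x_0)}|u-\ell_k|\leq Ar_k^{1+\alpha}\qquad\mbox{and}\qquad|D\ell_{k+1}-D\ell_k|\leq C_*Ar_k^\alpha
\end{equation}
for all $k\geq0$. The function $\ell_0:=0$ satisfies the first inequality. Suppose $\ell_k$ does too. Define $v$ and $s$ by \eqref{eq_v} with $r=r_k$, and let
\[
\ell(x):=\frac{\ell_k(x_0+r_kx)}{Ar_k^{1+\alpha}}.
\]
Then $|v-\ell|\leq1$ in $B_1$. In view of \eqref{eq_scaled}, Proposition \ref{prop_flat} applies to $v$, $\ell$ and $F_s$, and produces an affine function $\ell'$. The induction is completed by setting
\[
\ell_{k+1}(x):=Ar_k^{1+\alpha}\,\ell'\left(\frac{x-x_0}{r_k}\right).
\]

\medskip

\noindent{\bf Step 2 - }By \eqref{eq_induction}, the slopes $D\ell_k$ converge to a vector $p$, and
\[
|D\ell_k-p|\leq C_1Ar_k^\alpha,\qquad C_1:=\frac{C_*}{1-\rho^\alpha}.
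\]
In particular, $|p|\leq C_1A$. Given $x$ with $0<|x-x_0|<r_0$, choose $k$ such that $r_{k+1}\leq|x-x_0|<r_k$. Using \eqref{eq_induction} at $x$ and at $x_0$, we get
\begin{equation}\label{eq_taylor}
|u(x)-u(x_0)-p\cdot(x-x_0)|\leq(2+C_1)Ar_k^{1+\alpha}\leq C_2A|x-x_0|^{1+\alpha},
\end{equation}
where $C_2:=(2+C_1)\rho^{-1-\alpha}$. So $u$ is differentiable at every $x_0\in B_\tau$, with $Du(x_0)=p$ and $|Du(x_0)|\leq C_1A$.

\medskip

\noindent{\bf Step 3 - }Let $x,y\in B_\tau$ and $t:=|x-y|>0$. If $t<r_0/2$, then by \eqref{eq_taylor} the first-order Taylor polynomials of $u$ at $x$ and at $y$ differ by at most $5C_2At^{1+\alpha}$ in $B_t(x)\subset B_{2t}(y)$. Hence $|Du(x)-Du(y)|\leq5C_2At^\alpha$. If $t\geq r_0/2$, then $|Du(x)-Du(y)|\leq2C_1A(2t/r_0)^\alpha$. Altogether $\|u\|_{C^{1,\alpha}(B_\tau)}\leq CA$, which gives \eqref{eq_estimate}.
\end{proof}

\end{document}
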